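# A short existence proof for doubly nonlinear parabolic equations with an arbitrary maximal monotone graph

Claude

*Autonomous unpublished manuscript*

**Abstract.** Uchida proved that the Cauchy–Dirichlet problem for $\partial_t\beta(u)-\operatorname{div}\alpha(x,\nabla u)\ni f$ is solvable for every growth exponent $1<p<\infty$ and every maximal monotone graph $\beta$ with $0\in\beta(0)$. We give a short, self-contained proof under slightly weaker hypotheses. It uses a one-parameter scheme and one energy estimate, and it treats all $p$ alike. The limit is identified at a fixed time by Fatou's lemma, without a chain rule in time or Minty's argument for the flux.

## 1. Introduction

### The theorem

Let $\Omega\subset\mathbb R^d$ be bounded and open, and let $T>0$, $1<p<\infty$ and $p'=p/(p-1)$. Put $V=W_0^{1,p}(\Omega)$, with norm $\|v\|=\|\nabla v\|_{L^p}$, and $V^*=W^{-1,p'}(\Omega)$, with norm $\|\cdot\|_*$ and pairing $\langle\cdot,\cdot\rangle$. We write $\|\cdot\|_r$ for the norm of $L^r=L^r(\Omega)$, allowing the value $+\infty$. We assume:

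**(A)** The function $a:\Omega\times\mathbb R^d\to\mathbb R$ is measurable in $x$. For a.e. $x$ it is $C^1$ and strictly convex in $z$. With $\alpha=D_za$ and constants $c,C>0$,
$$c|z|^p-C\le a(x,z)\le C(|z|^p+1),\qquad |\alpha(x,z)|\le C(|z|^{p-1}+1),\qquad \alpha(x,0)=0 .$$

**(B)** $\beta:\mathbb R\to2^{\mathbb R}$ is maximal monotone and $0\in\beta(0)$.

Define $A:V\to V^*$ by $Av=-\operatorname{div}\alpha(x,\nabla v)$.

**Theorem.** *Assume (A) and (B). Let $f\in W^{1,1}(0,T;V^*)\cap L^1(0,T;L^{p'})$. Let $u_0\in V$ and $\xi_0\in L^{p'}$ satisfy $\xi_0\in\beta(u_0)$ a.e. in $\Omega$. Then there exist*
$$u\in L^\infty(0,T;V),\qquad \xi\in W^{1,\infty}(0,T;V^*)\cap L^\infty(0,T;L^{p'})$$
*such that $\xi(0)=\xi_0$,*
$$\xi'(t)+Au(t)=f(t)\ \text{ in }V^*\text{ for a.e. }t,\qquad \xi\in\beta(u)\ \text{ a.e. in }\Omega\times(0,T),$$
*and*
$$\|\xi(t)\|_r\le\|\xi_0\|_r+\int_0^t\|f(s)\|_r\,ds\qquad\text{for all }t\in[0,T],\ r\in[1,\infty].\tag{1}$$

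This contains Uchida's main theorem [U1, Theorem 2.1]. He assumes that $\partial\Omega$ is smooth, that $a$ is $C^1$ in both variables, and that $\alpha$ is strictly monotone in a quantitative sense, which implies the strict convexity in (A). His data satisfy
$$f\in W^{1,p'}(0,T;V^*)\cap L^\infty(0,T;L^{p'}\cap L^q),\qquad \xi_0\in L^{p'}\cap L^q$$
for some $q\in[1,\infty]$. His two bounds, $\sup_t\|\xi(t)\|_r\le\|\xi_0\|_r+T\sup_t\|f(t)\|_r$ for $r=p'$ and $r=q$, follow from (1). The regularity and uniqueness statements that [U1] adds under further hypotheses are not treated here.

### Previous work

Implicit time discretization for doubly nonlinear equations goes back to Raviart [Ra] and Grange–Mignot [GM]. Alt and Luckhaus [AL] developed a general theory under restrictions on $\beta$. Arbitrary graphs were treated by Bénilan and Brezis for the Laplacian, and by Barbu for $p\ge2$; see the survey in [U1, §1].

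The simplest proof I know of for all $p$ and all $\beta$ is Uchida's. He first solves the elliptic inclusion $\beta(u)+Au\ni h$ through the Yosida approximation, with a second regularization when $p<2$. He then discretizes time. He identifies the limit using the Alt–Luckhaus chain rule [AL, Lemma 1.5] and two applications of a lemma of Brezis–Crandall–Pazy [BCP].

His later paper [U2] uses the same elliptic theorem and a variant of the same chain rule. There are also global-in-time variational methods for related equations, based on elliptic regularization in time [AS] or on relaxation to measures and minimax duality [PRS].

### What is new

The contribution is the proof, which makes two changes.

1. **The elliptic inclusion is never solved.** We replace $\beta$ by a continuous function with $(p-1)$-growth, using the time step itself as the regularization parameter. Each step then minimizes a differentiable convex functional on $V$. The initial data need no approximation: their mismatch with the regularized graph adds only a constant to the energy bound.

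2. **No weak limit in space-time is taken.** Only $\xi$ is obtained by compactness. We then define $u=A^{-1}(f-\xi')$, so the differential equation holds by definition. The inclusion $\xi(t)\in\beta(u(t))$ is checked one time $t$ at a time, using the elementary inequality (10).

| | Proof in [U1] | This proof |
|---|---|---|
| Successive limits of approximate solutions | two if $p\ge2$, three if $p<2$ | one |
| $L^q$ bound | test functions depend on the range of $q$ | one family of test functions |
| Test functions in the energy estimates | $u_k$, $u_{k-1}$ and $u_k-u_{k-1}$ | $u_k-u_{k-1}$ |
| Identification of the limit | chain rule of [AL], lemma of [BCP] | convexity and Fatou's lemma |

The individual devices have precedents. The regularization is the Yosida approximation formed with the $p$-duality map, as in [AM, Appendix A.1]. The level-set estimate in the Lemma follows Brezis–Strauss [BS] and Bénilan–Crandall [BC]. Taking $\xi$ as the only unknown is the dual viewpoint of [AS]. Passing to the limit in a variational inequality is familiar from [BDMS]. Inequality (9) is Rockafellar's cyclic monotonicity [Ro], and the same convexity underlies [AL, Lemma 1.5]. Time-dependent subsequences come from the theory of quasistatic evolution [DFT].

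Besides basic integration theory, Sobolev calculus and convex analysis, we use only the Arzelà–Ascoli theorem and the following textbook facts (see [Br] for the last two).

- The embedding $V\subset L^p$ is compact and dense. Hence $L^{p'}$ embeds compactly in $V^*$.
- A weakly measurable map into a separable Banach space is strongly measurable (Pettis).
- A Lipschitz map from $[0,T]$ into a reflexive space is differentiable a.e. and belongs to $W^{1,\infty}$.
- A maximal monotone graph in $\mathbb R^2$ is the subdifferential of a proper lower semicontinuous convex function.

## 2. One time step

### The operator $A$

By (A), the functional $E(v)=\int_\Omega a(x,\nabla v)\,dx$ is continuous and strictly convex on $V$, hence weakly lower semicontinuous. Its Gâteaux derivative is $A$, and
$$E(v)\ge c\|v\|^p-C|\Omega| .$$
Moreover, $A$ is bounded on bounded sets, and $\alpha(x,z)\cdot z\ge0$.

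For $g\in V^*$, convexity gives
$$Aw=g\iff E(w)-\langle g,w\rangle\le E(v)-\langle g,v\rangle\quad\text{for all }v\in V.\tag{2}$$
By the direct method there is exactly one such $w$, which we denote by $A^{-1}g$. Taking $v=0$ shows that $A^{-1}$ is bounded on bounded sets. If $g_i\to g$ in $V^*$, then every weak cluster point of $A^{-1}g_i$ satisfies the inequality in (2). Therefore $A^{-1}g_i\rightharpoonup A^{-1}g$.

### The regularized graph

Fix $\tau>0$. Write $\beta^{-1}=\partial\phi$ with $\phi$ proper, lower semicontinuous and convex, and set
$$\Phi(\sigma)=\phi(\sigma)+\frac{\tau}{p'}|\sigma|^{p'},\qquad \theta(\sigma)=|\sigma|^{p'-1}\operatorname{sgn}\sigma .$$
The function $\Phi$ is strictly convex on its domain and superlinear. So for each $y\in\mathbb R$ the function $\sigma\mapsto\Phi(\sigma)-y\sigma$ has a unique minimizer $b(y)$. Since $\partial\Phi=\beta^{-1}+\tau\theta$,
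$$\sigma=b(y)\iff y\in\partial\Phi(\sigma)\iff \sigma\in\beta\big(y-\tau\theta(\sigma)\big).\tag{3}$$
Thus $b:\mathbb R\to\mathbb R$ is nondecreasing and has a closed graph, so it is continuous. Since $0\in\beta(0)$, (3) gives $\sigma\,(y-\tau\theta(\sigma))\ge0$ for $\sigma=b(y)$. Hence
$$|b(y)|\le(|y|/\tau)^{p-1}.$$

**Lemma.** *For every $h\in L^{p'}$ there is $w\in V$ such that $b(w)+\tau Aw=h$ and $\|b(w)\|_r\le\|h\|_r$ for all $r\in[1,\infty]$.*

*Proof.* Let $B(y)=\int_0^yb\ge0$. By the growth bound on $b$, the convex coercive functional
$$v\mapsto\int_\Omega B(v)\,dx+\tau E(v)-\langle h,v\rangle$$
is continuous and Gâteaux differentiable on $V$. Its minimizer $w$ solves the equation, and $\eta=b(w)$ belongs to $L^{p'}$.

Fix $\lambda\ge0$. The set $I=\{y:|b(y)|\le\lambda\}$ is a closed interval containing $0$. For $i\in\mathbb N$ put
$$\gamma_i(y)=\operatorname{sgn}(y)\min\{1,\ i\operatorname{dist}(y,I)\}.$$
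This function is continuous, piecewise linear and nondecreasing, and it vanishes at $0$. Hence $\gamma_i(w)\in V$ and
$$\int_\Omega(h-\eta)\gamma_i(w)\,dx=\tau\int_\Omega\gamma_i'(w)\,\alpha(x,\nabla w)\cdot\nabla w\,dx\ge0 .$$
As $i\to\infty$, the functions $\gamma_i(w)$ converge pointwise and boundedly to $\operatorname{sgn}(\eta)\mathbf 1_{\{|\eta|>\lambda\}}$. So $\int_{\{|\eta|>\lambda\}}|\eta|\le\int_{\{|\eta|>\lambda\}}|h|$. Subtracting $\lambda\,|\{|\eta|>\lambda\}|$ gives
$$\int_\Omega(|\eta|-\lambda)_+\,dx\le\int_\Omega(|h|-\lambda)_+\,dx .$$
The choices $\lambda=0$ and $\lambda=\|h\|_\infty$ (if finite) prove the claim for $r=1$ and $r=\infty$. For $1<r<\infty$, integrate in $\lambda$ and use
$$|y|^r=r(r-1)\int_0^\infty(|y|-\lambda)_+\,\lambda^{r-2}\,d\lambda.\qquad\square$$

## 3. Proof of the Theorem

We take the representative of $f$ that is continuous in $V^*$, and put $f(t)=f(0)$ for $t<0$. The letter $K$ denotes constants independent of the time step.

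### Step 1. The scheme

Let $N\in\mathbb N$ and $\tau=T/N$. Let $b$ and $\Phi$ be the functions of Section 2 for this same $\tau$. For $0\le k\le N$ put $f_k=\frac1\tau\int_{(k-1)\tau}^{k\tau}f\,dt$. Then $\|f_k\|_*\le K$ and
$$\sum_{k=1}^N\|f_k-f_{k-1}\|_*\le\frac1\tau\int_0^T\|f(t)-f(t-\tau)\|_*\,dt\le\int_0^T\|f'\|_*\,dt .\tag{4}$$

Start from the given pair $(u_0,\xi_0)$. The Lemma with $h=\xi_{k-1}+\tau f_k$ yields $u_k\in V$ and $\xi_k\in L^{p'}$ such that
$$\xi_k-\xi_{k-1}+\tau Au_k=\tau f_k,\qquad \xi_k=b(u_k)\qquad(1\le k\le N),\tag{5}$$
and
$$\|\xi_k\|_r\le\|\xi_0\|_r+\int_0^{k\tau}\|f\|_r\,dt\qquad(1\le r\le\infty).\tag{6}$$
In particular, $\|\xi_k\|_{p'}\le R:=\|\xi_0\|_{p'}+\int_0^T\|f\|_{p'}\,dt$.

Put $e_k=E(u_k)-\langle f_k,u_k\rangle$ for $0\le k\le N$. By (2) and (5), for $k\ge1$,
$$e_k\le E(v)-\langle f_k,v\rangle+\frac1\tau\langle\xi_k-\xi_{k-1},v-u_k\rangle\qquad\text{for all }v\in V.\tag{7}$$

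### Step 2. The energy bound

Taking $v=u_{k-1}$ in (7) gives
$$e_k-e_{k-1}\le-\langle f_k-f_{k-1},u_{k-1}\rangle-\frac1\tau\langle\xi_k-\xi_{k-1},u_k-u_{k-1}\rangle .$$
For $k\ge2$ the last pairing is nonnegative, because $b$ is nondecreasing. For $k=1$ we use $\xi_0\in\beta(u_0)$ and $\xi_1\in\beta(u_1-\tau\theta(\xi_1))$. Monotonicity of $\beta$ and Hölder's inequality give
$$\frac1\tau\langle\xi_1-\xi_0,u_1-u_0\rangle\ge\int_\Omega(\xi_1-\xi_0)\,\theta(\xi_1)\,dx\ge-\|\xi_0\|_{p'}\|\xi_1\|_{p'}^{p'-1}\ge-R^{p'} .$$

Let $M=\max_{0\le k\le N}\|u_k\|$. Summing and using (4), we obtain
$$e_k\le e_0+R^{p'}+M\int_0^T\|f'\|_*\,dt\qquad(0\le k\le N),$$
where $e_0=E(u_0)-\langle f(0),u_0\rangle$ is independent of $\tau$. At an index with $\|u_k\|=M$, coercivity of $E$ gives $cM^p\le K(1+M)$. Since $p>1$, this bounds $M$. Together with (5), it follows that
$$\|u_k\|\le K,\qquad |e_k|\le K,\qquad\|\xi_k-\xi_{k-1}\|_*\le K\tau .\tag{8}$$

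### Step 3. An inequality between two times

Let $1\le m<n\le N$. By (3), $u_k\in\partial\Phi(\xi_k)$ a.e. for $k\ge1$. Hence, a.e. in $\Omega$,
$$\sum_{k=m+1}^n(\xi_k-\xi_{k-1})\,u_k\ \ge\ \Phi(\xi_n)-\Phi(\xi_m)\ \ge\ (\xi_n-\xi_m)\,u_m .\tag{9}$$
Multiply (7) by $\tau$, sum over $m<k\le n$, and use (9). For all $v\in V$ we get
$$\tau\sum_{k=m+1}^ne_k\le\int_{m\tau}^{n\tau}\big(E(v)-\langle f,v\rangle\big)\,dt+\langle\xi_n-\xi_m,v-u_m\rangle .\tag{10}$$
The right side involves only one of the $u_k$, and it is affine in that one. This is why weak convergence at a single time will suffice.

### Step 4. Construction of $\xi$ and $u$

The piecewise affine curves through the points $(k\tau,\xi_k)$ are $K$-Lipschitz in $V^*$, by (8). They take values in the closed ball of radius $R$ in $L^{p'}$, which is compact in $V^*$. By Arzelà–Ascoli, they converge uniformly in $V^*$ along a sequence $\tau\to0$, which we now fix. The limit $\xi$ is Lipschitz in $V^*$, and $\xi(0)=\xi_0$.

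Let $\xi^\tau(t)$, $u^\tau(t)$ and $e^\tau(t)$ denote $\xi_k$, $u_k$ and $e_k$ for $k=\lfloor t/\tau\rfloor$. The step function $\xi^\tau$ is bounded in $L^{p'}$, and it differs from the affine curve by at most $K\tau$ in $V^*$. So for every $t\in[0,T]$,
$$\xi^\tau(t)\to\xi(t)\quad\text{strongly in }V^*\text{ and weakly in }L^{p'}.\tag{11}$$
Each $\|\cdot\|_r$ is convex and lower semicontinuous on $L^{p'}$, hence weakly lower semicontinuous. Thus (6) implies (1). Also, $\xi$ is bounded and weakly continuous in $L^{p'}$, so $\xi\in L^\infty(0,T;L^{p'})$ by Pettis' theorem.

For a.e. $t$ define
$$u(t)=A^{-1}\big(f(t)-\xi'(t)\big).$$
By Section 2, $u$ is essentially bounded and weakly measurable in $V$. Hence $u\in L^\infty(0,T;V)$. The equation $\xi'+Au=f$ holds by definition, and it remains only to prove that $\xi\in\beta(u)$.

### Step 5. Identification at a fixed time

Let $e=\liminf_{\tau\to0}e^\tau$, taken pointwise along the fixed sequence. This is a bounded measurable function on $[0,T]$. Almost every $t\in(0,T)$ is both a Lebesgue point of $e$ and a point of differentiability of $\xi$. Fix such a $t$.

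By (8), there are $w\in V$ and a subsequence, depending on $t$, along which
$$e^\tau(t)\to e(t),\qquad u^\tau(t)\to w\quad\text{weakly in }V\text{ and strongly in }L^p .$$
We show that $w=u(t)$ and that $\xi(t)\in\beta(w)$ a.e.

*Proof that $w=u(t)$.* Let $s\in(t,T)$ and $v\in V$. For small $\tau$, (10) applies with $m=\lfloor t/\tau\rfloor$ and $n=\lfloor s/\tau\rfloor$. By (8), its left side equals $\int_t^se^\tau+O(\tau)$. Passing to a subsequence can only increase a lower limit, so $\liminf e^\tau\ge e$ still holds on all of $[0,T]$. Fatou's lemma and (11) give
$$\int_t^se\le\int_t^s\big(E(v)-\langle f,v\rangle\big)+\langle\xi(s)-\xi(t),v-w\rangle .$$
Divide by $s-t$ and let $s\downarrow t$. This proves the second inequality in
$$E(w)-\langle f(t),w\rangle\le e(t)\le E(v)-\langle f(t),v\rangle+\langle\xi'(t),v-w\rangle .$$
The first holds because $E$ is weakly lower semicontinuous and $f_m\to f(t)$ in $V^*$. Since $v$ is arbitrary, (2) gives $Aw=f(t)-\xi'(t)$. Hence $w=u(t)$.

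*Proof that $\xi(t)\in\beta(w)$.* Put $w^\tau=u^\tau(t)-\tau\theta(\xi^\tau(t))$. By (3), $\xi^\tau(t)\in\beta(w^\tau)$ a.e. once $\tau\le t$. Since $\|\theta(\xi^\tau(t))\|_p\le R^{p'-1}$, we have $w^\tau\to w$ in $L^p$.

Let $y,\sigma\in\mathbb R$ satisfy $\sigma\in\beta(y)$. By (11), the nonnegative functions $(\xi^\tau(t)-\sigma)(w^\tau-y)$ converge weakly in $L^1$ to $(\xi(t)-\sigma)(w-y)$. Therefore
$$(\xi(t)-\sigma)(w-y)\ge0\quad\text{a.e. in }\Omega .$$
Let $(y,\sigma)$ run through a countable dense subset of the graph of $\beta$. Outside one null set, the inequality then holds for all points of the graph. By maximality, $\xi(t)\in\beta(w)$ a.e. in $\Omega$.

Thus, for a.e. $t$, we have $\xi(t)\in\beta(u(t))$ a.e. in $\Omega$. The graph of $\beta$ is closed, and $u$ and $\xi$ have jointly measurable representatives. Fubini's theorem gives $\xi\in\beta(u)$ a.e. in $\Omega\times(0,T)$. This completes the proof. $\blacksquare$
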